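\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[The KP-I lump solution]{A short proof of the nondegeneracy of the KP-I lump solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Liu and Wei that the KP-I lump
is nondegenerate. Every solution of the linearized bilinear equation is shown
to solve the constant coefficient equation
$(\partial_x^4-\partial_x^2-\partial_y^2)^3u=0$, so that every tempered
solution is a polynomial. The method also shows that the lump has Morse
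index one.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The KP-I equation \cite{KP}
\[
\partial_x\left(\partial_tU+\partial_x^3U+3\partial_x(U^2)\right)-\partial_y^2U=0
\]
is an integrable model for weakly two dimensional long waves. It has a
rational travelling wave $Q(x-t,y)$, the lump, discovered in \cite{MZ,SA}:
\[
Q=2\partial_x^2\ln\tau=4\,\frac{y^2-x^2+3}{\tau^2},\qquad \tau=x^2+y^2+3 .
\]
The linearization at $Q$ governs the stability of this wave, and also its use
as a building block for other equations, such as the Gross--Pitaevskii
equation \cite{LWWY}. The basic result is due to Liu and Wei
\cite[Theorem 1]{LW}.

\begin{theorem}\label{main}
Let $\phi$ be a smooth function on $\R^2$ which tends to zero at infinity and
satisfies
\begin{equation}\label{lin}
\partial_x^2\left(\partial_x^2\phi-\phi+6Q\phi\right)-\partial_y^2\phi=0 .
\end{equation}
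Then $\phi$ is a linear combination of $\partial_xQ$ and $\partial_yQ$.
\end{theorem}

The proof in \cite{LW} connects $\tau$ to the constant $1$ by two B\"acklund
transformations and carries $\phi$ through their linearizations. This involves
third order ODEs (one of them singular), compatibility identities checked by
computer, and growth estimates at each step. Liu, Wei and Yang later used
B\"acklund transformations to study lumps of higher degree \cite{LWY2}. By
inverse scattering they also proved that $Q$ is the unique ground state
\cite{LWY1}.

The purpose of this paper is to prove Theorem \ref{main} without B\"acklund
transformations, inverse scattering or a priori estimates. The argument
occupies Sections \ref{prelim} and \ref{nondeg}, and all its computations are
displayed. With some further work it also gives the second result of \cite{LW}.

\begin{theorem}\label{morse}
Counting multiplicity, the self-adjoint operator
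$\cL=-\partial_x^2+1-6Q+\partial_x^{-2}\partial_y^2$ on $L^2(\R^2)$ has
exactly one negative eigenvalue.
\end{theorem}

In \cite{LW}, Theorem \ref{morse} is obtained by continuation along a family
of $y$-periodic waves. We neither use nor study that family. The orbital
stability of $Q$ is deduced from Theorems \ref{main} and \ref{morse} in
\cite{LW} by the method of \cite{GSS}, and we do not repeat that deduction.

Here is the idea of the proof. As in \cite{LW}, we write
$\phi=\partial_x^2(u/\tau)$, where $u$ solves the linearized bilinear equation
$Bu=0$, and we aim for an equation with constant coefficients. The new point is
that $u$ itself satisfies one:
\begin{equation}\label{idea}
Bu=0\quad\Longrightarrow\quad(\partial_x^4-\partial_x^2-\partial_y^2)^3u=0 .
\end{equation}
Indeed, $B$ annihilates a family of exponentials multiplied by quadratic
polynomials. The operator on the right of \eqref{idea} clearly annihilates
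them too, and division with remainder shows that it must be a left multiple of
$B$. Its symbol vanishes only at the origin. So $u$ is a polynomial, and it
remains to compare four coefficients.

The ingredients have classical sources. The exponential solutions are of the
kind produced by Hirota's method \cite{H} and the long wave limit \cite{SA}.
Showing that a remainder vanishes by applying it to such a family, with a large
spectral parameter, is a standard device in the theory of Baker--Akhiezer
functions \cite{DKN,Kr}. For Theorem \ref{morse} we show that the linearized
flow has no nonzero eigenvalue, and then use the idea behind Pontryagin's
invariant subspace theorem \cite{Po} and the index formulas of \cite{CP,LZ}.
What we need from these sources is proved below.

Section \ref{prelim} introduces the operator $B$. Theorem \ref{main} is proved
in Section \ref{nondeg}, and Theorem \ref{morse} in Section \ref{index}.

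\section{Preliminaries}\label{prelim}

We include a parameter $\lambda\in\C$, which will be used in Section
\ref{index}. \emph{For Theorem \ref{main} only $\lambda=0$ is needed.}
Functions may be complex valued, and subscripts $x,y,p,q$ denote derivatives.
Set
\[
P(p,q)=p^4-p^2-q^2+\lambda p,\qquad
P(\partial)=\partial_x^4-\partial_x^2-\partial_y^2+\lambda\partial_x,\qquad
L=P(\partial)+6Q\,\partial_x^2 .
\]
We study the equation
\begin{equation}\label{eig}
P(\partial)\phi+6\,\partial_x^2(Q\phi)=0,
\end{equation}
which is \eqref{lin} when $\lambda=0$. If $\phi=\psi_{xx}$, it reads
$\partial_x^2L\psi=0$. Define
\begin{equation}\label{B}
Bu=\tau P(\partial)u-2x\left(4u_{xxx}-2u_x+\lambda u\right)+4yu_y+12u_{xx}-4u .
\end{equation}
In Hirota's notation this is $P(D_x,D_y)\,u\cdot\tau$.

Write $\theta=px+qy$ and $A=P_p=4p^3-2p+\lambda$. Then $Be^\theta=Ge^\theta$
for all $p,q\in\C$, where
\begin{equation}\label{G}
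\begin{aligned}
G&=\tau P-2Ax+4qy+12p^2-4,\\
G_p&=\tau A-(24p^2-4)x+24p, &G_q&=-2q\tau+4y,\\
G_{pp}&=(12p^2-2)\tau-48px+24, &G_{qq}&=-2\tau .
\end{aligned}
\end{equation}
Applying $\partial_p$, $\partial_q$ and $\partial_p^2+\partial_q^2+3$ to
$Be^\theta=Ge^\theta$ gives
\begin{gather}
B(xe^\theta)=(xG+G_p)e^\theta,\qquad B(ye^\theta)=(yG+G_q)e^\theta,\label{Bxy}\\
\begin{aligned}
B(\tau e^\theta)&=\left(\tau G+2xG_p+2yG_q+G_{pp}+G_{qq}\right)e^\theta\\
&=\left(\tau^2P+24p^2(y^2-x^2+3)\right)e^\theta .
\end{aligned}\label{Btau}
\end{gather}
The last expression equals $\tau^2Le^\theta$. A differential operator is
determined by its action on exponentials, so
\begin{equation}\label{BL}
B(\tau\psi)=\tau^2L\psi\qquad\text{for all }\psi .
\end{equation}

\begin{lemma}\label{pot}
If a tempered distribution $\phi$ solves \eqref{eig}, then
$\phi=\partial_x^2(u/\tau)$ for some tempered distribution $u$ with $Bu=0$.
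\end{lemma}

\begin{proof}
Tempered distributions have tempered primitives, so there is a tempered
$\psi_0$ with $\partial_x^2\psi_0=\phi$. Since $\partial_x^2L\psi_0=0$, we have
$L\psi_0=f(y)+xg(y)$ with $f,g$ tempered. Choose tempered $a(y)$ and $b(y)$ with
$b''=g$ and $a''=f+\lambda b$. Then $\psi=\psi_0+a+xb$ satisfies
$\psi_{xx}=\phi$ and $L\psi=0$. By \eqref{BL} we may take $u=\tau\psi$.
\end{proof}

\section{Nondegeneracy of the lump solution}\label{nondeg}

\subsection{Reduction to an equation with constant coefficients}

\begin{lemma}\label{waves}
Suppose that $P(p,q)=0$ and $A^2+4q^2\neq0$. Then $B(Ne^\theta)=0$, where
\[
N=\tau+\frac{24p^2}{A^2+4q^2}\,\ell,\qquad \ell=6p^2-Ax-2qy .
\]
\end{lemma}

\begin{proof}
Since $P=0$, we have $G=2(6p^2-Ax+2qy)-4$, and therefore
$\ell G=2(6p^2-Ax)^2-8q^2y^2-4\ell$. By \eqref{Bxy} and \eqref{G},
\begin{align*}
e^{-\theta}B(\ell e^\theta)&=\ell G-AG_p-2qG_q\\
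&=2A^2x^2-8q^2y^2+(4q^2-A^2)\tau+24(3p^4-p^2-pA)\\
&=-(A^2+4q^2)(y^2-x^2+3)+24(q^2+3p^4-p^2-pA).
\end{align*}
The last bracket equals $-P=0$. Now compare with \eqref{Btau}.
\end{proof}

\begin{proposition}\label{key}
Every distribution $u$ on $\R^2$ with $Bu=0$ satisfies $P(\partial)^3u=0$.
\end{proposition}

\begin{proof}
The operator $\tau^{-1}B$ has smooth coefficients and equals $-\partial_y^2$
plus terms of order at most one in $\partial_y$. So for $j\geq2$ a term
$c(x,y)\partial_x^i\partial_y^j$ differs from
$-c\,\partial_x^i\partial_y^{j-2}\circ\tau^{-1}B$ by an operator of order less
than $j$ in $\partial_y$. Using this repeatedly, we get
\[
P(\partial)^3=CB+R,\qquad
R=\sum_{i\geq0}\ \sum_{j=0,1}r_{i,j}(x,y)\,\partial_x^i\partial_y^j,
\]
where $C$ and $R$ are differential operators with smooth coefficients. We
claim that $R=0$, which proves the proposition.

For large real $p$, the equation $P(p,q)=0$ has two roots
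$q=\pm p^2(1+o(1))$. For either root $A^2+4q^2\sim16p^6$, so Lemma \ref{waves}
applies, and the coefficients of the quadratic polynomial $N$ converge to those
of $\tau$ as $p\to+\infty$. The operator
$e^{-\theta}P(\partial)e^\theta=P(\partial_x+p,\partial_y+q)$ has no constant
term, so it lowers the degree of polynomials. Hence
$P(\partial)^3(Ne^\theta)=0$, and consequently $R(Ne^\theta)=0$.

Suppose $R\neq0$, and let $m$ be the largest value of $i+2j$ with
$r_{i,j}\not\equiv0$. At each point $(x,y)$,
\[
e^{-\theta}\partial_x^i\partial_y^j(Ne^\theta)
=(\partial_x+p)^i(\partial_y+q)^jN=(\pm1)^jp^{i+2j}\left(\tau+o(1)\right).
\]
Divide $R(Ne^\theta)=0$ by $p^me^\theta\tau$ and let $p\to+\infty$. We obtain
$r_{m,0}\pm r_{m-2,1}=0$ for both signs (the second term is absent if $m<2$).
Thus both coefficients vanish identically, contrary to the choice of $m$.
\end{proof}

\subsection{Polynomial solutions}

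\begin{lemma}\label{poly}
Let $u$ be a polynomial with $Bu=0$. Suppose that $\phi=\partial_x^2(u/\tau)$
tends to zero at infinity or belongs to $L^2(\R^2)$. If $\lambda=0$, then
$\phi\in\Span\{Q_x,Q_y\}$. If $\lambda\neq0$, then $\phi=0$.
\end{lemma}

\begin{proof}
Dividing by $\tau$, which is monic in $x$, write $u=\tau s+a(y)x+b(y)$ with
polynomials $s,a,b$. Then
\[
\phi=s_{xx}+\partial_x^2\,\frac{ax+b}{\tau}.
\]
For fixed $y$ the last term is $O(|x|^{-3})$, so either hypothesis forces the
polynomial $s_{xx}$ to vanish. By \eqref{BL}, $B(ax+b)=-\tau^2Ls$ is divisible
by $\tau^2$. On the other hand, by \eqref{B},
\[
B(ax+b)=\tau(\lambda a-a''x-b'')-2\lambda x(ax+b)+4y(a'x+b')-4b
\]
has degree at most three in $x$. Hence it is zero. The coefficients of
$x^3,x^2,x,1$ give in turn
\[
a''=0,\qquad b''=-\lambda a,\qquad 2ya'=\lambda b,\qquad
(y^2+3)\lambda a+2yb'=2b .
\]
If $\lambda=0$, then $a=c_1$ and $b=c_2y$ for constants $c_1,c_2$, so
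\[
\phi=\partial_x^2\,\frac{c_1x+c_2y}{\tau}=\frac14\left(c_1Q_x+c_2Q_y\right).
\]
If $\lambda\neq0$, the first and third equations give $b''=0$. Then $a=0$ by
the second, and $b=0$ by the third.
\end{proof}

\subsection{Proof of the nondegeneracy}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=0$. The function $\phi$ is bounded, hence tempered. Let $u$ be
given by Lemma \ref{pot}. By Proposition \ref{key}, its Fourier transform
satisfies
\[
(\xi^4+\xi^2+\eta^2)^3\,\hat u(\xi,\eta)=0 .
\]
So $\hat u$ is supported at the origin, and $u$ is a polynomial. Lemma
\ref{poly} finishes the proof.
\end{proof}

\section{Morse index of the lump solution}\label{index}

\subsection{Eigenvalues of the linearized flow}

Equation \eqref{eig} says that $e^{\lambda t}\phi(x-t,y)$ solves the KP-I
equation linearized at the lump. We normalize the Fourier transform to be
unitary.

\begin{proposition}\label{noeig}
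Let $\phi\in L^2(\R^2)$ solve \eqref{eig}. If $\lambda=0$, then
$\phi\in\Span\{Q_x,Q_y\}$. If $\lambda\neq0$, then $\phi=0$.
\end{proposition}

\begin{proof}
Let $u=\tau\psi$ be given by Lemma \ref{pot}. By Proposition \ref{key},
\[
\sigma^3\hat u=0,\qquad\text{where }\sigma=P(i\xi,i\eta)=\xi^4+\xi^2+\eta^2+i\lambda\xi .
\]
By Lemma \ref{poly}, it suffices to show that $\hat u$ is supported at the
origin. This is clear if $\lambda=0$ or $\lambda\notin i\R$, since $\sigma$
then has no other zero.

In the remaining case $\sigma$ is real, and its other zeros form a set $Z$
contained in $\Omega=\{\xi\neq0\}$. On $Z$ we have $\nabla\sigma\neq0$, because
$\partial_\eta\sigma=2\eta$, while $\xi\partial_\xi\sigma=3\xi^4+\xi^2$ if
$\sigma=\eta=0$. Here and below $\nabla$ and $\Delta$ act in $(\xi,\eta)$.

In $\Omega$ we have $\hat\psi=-\hat\phi/\xi^2\in L^2_{\rm loc}$. Since
$L\psi=0$, the product $h=\sigma\hat\psi$ is the Fourier transform of
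$-6Q\phi$. It lies in $H^2(\R^2)$, because $\tau Q$ is bounded. As
$\hat u=(3-\Delta)\hat\psi$, the product rule gives
\[
\sigma^2\hat u=3\sigma h-\sigma\Delta h+2\nabla\sigma\cdot\nabla h
+h\Delta\sigma-2|\nabla\sigma|^2\hat\psi\in L^2_{\rm loc}(\Omega).
\]
This function vanishes off the null set $Z$, so $\sigma^2\hat u=0$ in $\Omega$.
Finally, the Fourier transform of $Bu=0$ is
\[
3\sigma\hat u-\sigma\Delta\hat u-4\nabla\sigma\cdot\nabla\hat u-4\hat u\Delta\sigma=0 .
\]
Multiplied by $\sigma$, it becomes
\[
(3-\Delta)(\sigma^2\hat u)+2\left(|\nabla\sigma|^2-\sigma\Delta\sigma\right)\hat u=0 .
\]
The first term vanishes in $\Omega$, and
$|\nabla\sigma|^2-\sigma\Delta\sigma\neq0$ near $Z$. Hence $\hat u=0$ near $Z$,
as required.
\end{proof}

\subsection{Computation of the Morse index}

Hermitian forms are taken to be linear in their first argument.

\begin{lemma}\label{pencil}
Let $\cE$ and $\cJ$ be Hermitian forms on a finite dimensional complex space
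$V\neq\{0\}$, and suppose that $\cE$ is not positive definite. Then there are
$\phi\in V\setminus\{0\}$ and $(\alpha,\beta)\in\C^2\setminus\{0\}$ such that
\[
\cE(\phi,\phi)\leq0,\qquad\alpha\cE(\phi,\cdot)+\beta\cJ(\phi,\cdot)=0 .
\]
\end{lemma}

\begin{proof}
The homogeneous polynomial $\det(\alpha\cE+\beta\cJ)$ has a nontrivial zero.
This gives $\phi\neq0$ satisfying the second condition. If $\cE(\phi,\phi)>0$,
then $\beta\neq0$, so $\cJ(\phi,\cdot)$ is a multiple of $\cE(\phi,\cdot)$.
Thus $V'=\ker\cE(\phi,\cdot)$ is a complement of $\C\phi$ that is orthogonal to
it for both forms. The form $\cE$ is not positive definite on $V'$, and in
particular $V'\neq\{0\}$. Induction on the dimension gives a solution in $V'$,
and it is also a solution in $V$.
\end{proof}

The form domain $E$ of $\cL$ and the form of $\cL$ are given by
\[
(\phi,\chi)_E=\int\Big(1+\xi^2+\frac{\eta^2}{\xi^2}\Big)\hat\phi\,\overline{\hat\chi},
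\qquad
\cE(\phi,\chi)=(\phi,\chi)_E-6\int Q\phi\bar\chi .
\]
Since $\xi^2+\eta^2/\xi^2\geq2|\eta|$, we have $E\subset H^{1/2}(\R^2)$. As $Q$
tends to zero at infinity, multiplication by $Q$ is compact from $E$ to $L^2$.
So the negative spectrum of $\cL$ is discrete. The number of negative
eigenvalues is the largest dimension of a subspace of $E$ on which $\cE$ is
negative definite.

\begin{proof}[Proof of Theorem \ref{morse}]
\emph{Step 1: two explicit directions.} Put $S=-8xy/\tau^2$, so that
$S_x=Q_y$, and
\[
\phi_1=\partial_x^2\,\frac{2y^2-6}{\tau}=Q+\frac x2Q_x+yQ_y,\qquad
\phi_2=\partial_x^2\,\frac{2xy}{\tau}=\frac y2Q_x .
\]
If $u$ is a polynomial of degree at most two, all derivatives of $u/\tau$ of
order at least two are in $L^2$. So $\partial_x^2(u/\tau)$ lies in the domain
of $\cL$, and by \eqref{BL} its image is $-\tau^{-2}Bu$, with $\lambda=0$.
From \eqref{B} we find
\[
\cL Q_x=\cL Q_y=0,\qquad\cL\phi_1=-Q,\qquad\cL\phi_2=S .
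\]
Integration by parts and parity in $y$ now give
\begin{equation}\label{signs}
\cE(\phi_1,\phi_1)=-\frac14\int Q^2,\qquad
\cE(\phi_2,\phi_2)=\frac14\int Q^2,\qquad\cE(\phi_1,\phi_2)=0 .
\end{equation}
Therefore $E$ is the $\cE$-orthogonal direct sum of $\C\phi_1$, $\C\phi_2$ and
\[
F=\Big\{\chi\in E:\int Q\chi=\int S\chi=0\Big\}.
\]
It remains to prove that $\cE\geq0$ on $F$. Both $Q_x$ and $Q_y$ lie in $F$ and
in the kernel of $\cL$. So it is enough to consider the subspace $F_0$ of those
elements of $F$ that are $L^2$-orthogonal to $Q_x$ and $Q_y$. Suppose, for a
contradiction, that $\cE$ takes a negative value on $F_0$.

\emph{Step 2: a limit of finite dimensional problems.} Let
$D=\{\chi\in E:\hat\chi/\xi\in L^2\}$, a separable Hilbert space with its
natural norm, and set
\[
\cJ(\phi,\chi)=\int\xi^{-1}\hat\phi\,\overline{\hat\chi},\qquad\phi\in E,\ \chi\in D .
\]
This form is continuous on $E\times D$ and Hermitian on $D$. Since $D$ is dense
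in $E$ and $F_0$ is closed of finite codimension, $D\cap F_0$ is dense in
$F_0$. Choose finite dimensional spaces $V_1\subset V_2\subset\cdots$ in
$D\cap F_0$, whose union is dense in $D\cap F_0$ for the norm of $D$, such that
$\cE$ takes a negative value on $V_1$.

Lemma \ref{pencil} on $V_n$ gives $v_n$ and $(\alpha_n,\beta_n)$, which we
normalize by $\|v_n\|_E=1$ and $|\alpha_n|+|\beta_n|=1$. Along a subsequence,
$v_n\rightharpoonup\phi\in F_0$ weakly in $E$ and
$(\alpha_n,\beta_n)\to(\alpha,\beta)\neq(0,0)$. The inequality
$\cE(v_n,v_n)\leq0$ says that $6\int Q|v_n|^2\geq1$. By compactness,
$\phi\neq0$. In the limit,
\[
\alpha\cE(\phi,\chi)+\beta\cJ(\phi,\chi)=0
\]
for all $\chi\in\bigcup V_n$, hence for all $\chi\in D\cap F_0$. This also
holds for $\chi=Q_x$ and $\chi=Q_y$. Indeed, both lie in $D$ and in the kernel
of $\cL$, and
\[
\cJ(\phi,Q_x)=-i\int Q\phi=0,\qquad\cJ(\phi,Q_y)=-i\int S\phi=0 .
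\]
So it holds on all of $D\cap F$, and there are constants $c_1,c_2$ with
\begin{equation}\label{weak}
\alpha\cE(\phi,\chi)+\beta\cJ(\phi,\chi)=\int(c_1Q+c_2S)\bar\chi
\qquad\text{for all }\chi\in D .
\end{equation}
Write $M\phi$ for the left side of \eqref{lin}. Taking $\chi=\zeta_{xx}$ with
$\zeta\in C_c^\infty(\R^2)$, we obtain
\begin{equation}\label{strong}
-\alpha M\phi+i\beta\phi_x=\partial_x\left(c_1Q_x+c_2Q_y\right).
\end{equation}

\emph{Step 3: the contradiction.} Suppose first that $\beta\neq0$. The function
$v=\phi-(c_1Q_x+c_2Q_y)/(i\beta)$ is a nonzero element of $L^2$, because
$\phi\in F_0\setminus\{0\}$. By \eqref{strong}, $\alpha Mv=i\beta v_x$. Since
$v_x\neq0$, we have $\alpha\neq0$. Thus $v$ solves \eqref{eig} with
$\lambda=-i\beta/\alpha\neq0$, contrary to Proposition \ref{noeig}.

Suppose next that $\beta=0$, so that $\alpha\neq0$. Then \eqref{weak} extends
by density to all $\chi\in E$. Its left side vanishes for $\chi=\phi_1$ and
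$\chi=\phi_2$, so $c_1=c_2=0$ by \eqref{signs}. Hence $M\phi=0$, and
Proposition \ref{noeig} gives $\phi\in\Span\{Q_x,Q_y\}$. This contradicts
$\phi\in F_0\setminus\{0\}$ and completes the proof.
\end{proof}

\end{document}
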